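\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[left=3cm,top=3.8cm,right=3cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pc}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[The largest and the smallest triangle]{On the ratio of the largest to the smallest triangle determined by a planar set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{configurations, triangle areas, triangulations, convex bodies, slices}
\subjclass[2020]{52C10, 52A10, 52A40}

\begin{abstract}
We prove that for every $n\ge 6$, any $n$ points in the plane, not all on a line, determine two nondegenerate triangles whose areas have ratio at least $\lfloor (n-1)/2\rfloor$. This bound is sharp. Erd\H{o}s, Purdy and Straus proved it for $n>37$ in 1982, and conjectured it for the remaining values of $n$. We also show that for every even $n\ge4$ the extremal set is unique up to affine maps. One ingredient is an improvement of the Blaschke--Sas inequality for convex bodies whose boundary contains a side of a largest inscribed triangle.
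\end{abstract}

\maketitle

\section{Introduction and main results}

Many questions in combinatorial geometry ask how evenly the triangles spanned by a finite set can share out area. The best known is Heilbronn's problem: how large can the smallest triangle determined by $n$ points in the unit square be? It remains open; see \cite{Roth,CPZ} for upper bounds.

If degenerate triangles are disregarded, and the square is replaced by the largest triangle in the set, one obtains an affine invariant problem for which an exact answer can be expected. For a finite set $P\subset\R^2$ that is not contained in a line, let $f(P)$ be the ratio between the largest and the smallest nonzero area of a triangle with vertices in $P$, and let
\[
  f(n)=\inf\{f(P): P\subset\R^2,\ \#P=n,\ P \text{ is not collinear}\}.
\]
This problem was studied by Erd\H{o}s, Purdy and Straus \cite{EPS}. The set
\[
  P_n=\big(\{1,\ldots,\lceil n/2\rceil\}\times\{0\}\big)\cup\big(\{1,\ldots,\lfloor n/2\rfloor\}\times\{1\}\big)
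\]
shows that $f(n)\le\lfloor (n-1)/2\rfloor$. Equality is trivial for $n=3,4$, and fails for $n=5$, where the regular pentagon gives $f(5)=(1+\sqrt5)/2$. It is proved in \cite{EPS} that equality holds for $n>37$, and conjectured that it also holds for $5<n\le37$.

We prove this conjecture, so that $f(n)$ is now determined for every $n$.

\begin{theorem}\label{Thm:Main}
For every $n\ge6$ we have $f(n)=\lfloor (n-1)/2\rfloor$.
\end{theorem}

The proof treats all $n$ together. It does not use the theorem of \cite{EPS} or a computer search. As in \cite{EPS}, we compare the number of triangles in a triangulation with the Blaschke--Sas bound for the area of the convex hull. We carry out this count separately in a largest triangle and in the three caps that it cuts off from the hull. In a counterexample the caps would have almost no area to spare, and this leaves them so few shapes that each can be ruled out.

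The same argument identifies the extremal sets for even $n$. For $n\ge38$ the following is also due to Erd\H{o}s, Purdy and Straus.

\begin{theorem}\label{Thm:Unique}
Let $n\ge4$ be even. If $\#P=n$ and $f(P)=f(n)$, then $P$ is an affine image of $P_n$.
\end{theorem}

Uniqueness can fail for odd $n$: the vertices and the centre of a regular hexagon have ratio $3=f(7)$, and the $3\times3$ grid has ratio $4=f(9)$.

When a side of the largest triangle lies on the boundary of the hull and carries further points of $P$, the Blaschke--Sas constant $2.418\ldots$ is too large for our argument. In Section \ref{sec:slicing} we lower it to $2.313\ldots$ in this situation, by estimating the slices parallel to that side in pairs.

We close the introduction with some related work. Pinchasi \cite{Pinchasi} proved that $n$ non-collinear points determine at least $\lfloor (n-1)/2\rfloor$ distinct nonzero areas. This gives no bound on the ratio, since distinct areas may be close together. Distinct volumes in higher dimensions are studied in \cite{DT}, and the numbers of largest and of smallest triangles in \cite{BRS}. Our arguments are planar, and we do not address the ratio problem for simplices in $\R^d$, $d\ge3$.

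\section{The extremal ratio: proofs of Theorems \ref{Thm:Main} and \ref{Thm:Unique}}

\subsection{Preliminaries}

We write $|C|$ for the area of a set $C$, and $[xyz]$ for the area of the triangle $xyz$. Throughout this section $P$ is a non-collinear set of $n$ points, scaled so that its smallest nondegenerate triangle has area $1$. We put $M=f(P)$ and $K=\conv P$. For distinct $x,y\in P$, let $\pc{xy}$ be the number of pieces into which $P$ cuts the segment $xy$.

The area of a triangle is a convex function of each vertex. Hence every triangle in $K$ has area at most $M$, and we may fix vertices $a,b,c$ of $K$ such that $T=abc$ has area $M$. Let $(\lambda_a,\lambda_b,\lambda_c)$ be barycentric coordinates with respect to $T$. The area of a triangle is $M$ times the absolute value of the determinant of the coordinates of its vertices. In particular, all three coordinates lie in $[-1,1]$ on $K$.

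We need two upper bounds for $|K|$. The first is classical, see \cite{Sas}. The second is proved in Section \ref{sec:slicing}.

\begin{theorem}[Blaschke, Sas]\label{thm:sas}
If every triangle in a planar convex body has area at most $M$, then the body has area at most $\frac{4\pi}{\sqrt{27}}M<2.4184M$.
\end{theorem}

\begin{proposition}\label{prop:flat}
If $\lambda_a\ge0$ on $K$, then $|K|<2.3132M$, and
\[
  |K\cap\{\lambda_a\ge\rho\}|\le\tfrac73(1-\rho)M\qquad\text{for }\tfrac14\le\rho\le1.
\]
\end{proposition}

Our lower bounds for areas come from the next two lemmas.

\begin{lemma}\label{lem:count}
Let $Q\subset P$ be a non-collinear set of $m$ points, $i$ of which are interior to $\conv Q$. Then $|\conv Q|\ge m+i-2$. In particular, $[xyz]\ge\pc{xy}+\pc{xz}-1$ for non-collinear $x,y,z\in P$.
\end{lemma}

\begin{proof}
By Euler's formula, a triangulation of $\conv Q$ with vertex set $Q$ has $m+i-2$ triangles, and each has area at least $1$.
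\end{proof}

\begin{lemma}\label{lem:quad}
Let $uov$ be a triangle of area $L>0$, and let $p=u+\xi(o-u)$ and $p'=v+\xi'(o-v)$, where $0<\xi,\xi'<1$. Put $E=[upp']$, $E'=[pp'v]$ and $\omega=\xi\xi'L$. Then
\[
  [upv]=\xi L=E+\omega,\qquad [up'v]=\xi'L=E'+\omega,
\]
the quadrilateral $upp'v$ has area $E+E'+\omega$, and
\begin{equation}\label{eq:L}
  L=E+E'+\omega+\frac{EE'}{\omega}\ge\big(\sqrt E+\sqrt{E'}\big)^2.
\end{equation}
If $u,o,v\in P$, with $\pc{ou}=s\ge2$ and $\pc{ov}=t\ge2$, then
\begin{equation}\label{eq:adjacent}
  [uov]\ge\big(\sqrt{s-1}+\sqrt{t-1}\big)^2\ge s+t.
\end{equation}
\end{lemma}

\begin{proof}
We have $E=\xi(1-\xi')L$ and $E'=\xi'(1-\xi)L$, which gives the identities. The inequality in \eqref{eq:L} is the AM--GM inequality. For \eqref{eq:adjacent}, let $p,p'$ be the points of $P\setminus\{o\}$ nearest to $o$ on the two sides. Then $E\ge s-1$ and $E'\ge t-1$.
\end{proof}

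We call $K_a=K\cap\{\lambda_a\le0\}$ the \emph{cap} with \emph{base} $bc$, and define $K_b$ and $K_c$ in the same way. The cap $K_a$ is contained in the triangle
\[
  T_a=\{\lambda_a\le0,\ \lambda_b\le1,\ \lambda_c\le1\},
\]
which has vertices $b$, $c$, $b+c-a$ and area $M$. The \emph{height} of a point of $T_a$ is $-\lambda_a$; note that $\lambda_b,\lambda_c\ge-\lambda_a$ on $T_a$. The height of a cap is the largest height of one of its points.

The hull $K$ is the union of $T$ and the three caps, and two caps meet only in a vertex of $T$. A cap is \emph{proper} if it has positive area. In that case it is a convex polygon whose vertices are vertices of $K$. For a proper cap $C$ we put
\[
  N(C)=\#(P\cap C)-2,\qquad w(C)=|C|-N(C),
\]
and we let $j(C)$ be the number of points of $P$ in the relative interior of its base. By Lemma \ref{lem:count}, $w(C)$ is at least the number of points of $P$ in the interior of $C$. Finally, let
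\[
  \varphi(x)=\max\{x,\,2x(1-x)\}\le\max\{x,\tfrac12\}.
\]

\begin{lemma}\label{lem:cap}
Let $C=K_a$ be a proper cap of height $x$ with $w(C)<1$. Then one of the following holds.
\begin{enumerate}[(a)]
\item $C$ is a triangle, and $N(C)\le xM$. If $j(C)=0$, then its two sides other than the base are cut into $N(C)$ pieces and $1$ piece, in some order.
\item $C$ is a quadrilateral $bpp'c$, and the lines $bp$ and $cp'$ meet at a point $o\in T_a$. Lemma \ref{lem:quad} applies to the triangle $boc$, with $4\le L\le M$. In its notation:
\begin{itemize}
\item if $j(C)=0$, then $N(C)\le\varphi(x)M$ and $w(C)\ge\omega>1/(M-2)$;
\item if $j(C)=0$ and $N(C)\ge3$, then $\omega>2/(M-3)$ and $M>5$;
\item if $j(C)=1$ and $w(C)<4/M$, then $N(C)=3$.
\end{itemize}
\end{enumerate}
\end{lemma}

\begin{proof}
Write $N=N(C)$ and $j=j(C)$. Since $w(C)<1$, no point of $P$ is interior to $C$. If $C$ is a triangle, its area is $xM$. When $j=0$, the numbers of pieces of its other two sides add up to $N+1$, and by \eqref{eq:adjacent} they cannot both exceed $1$. This gives (a).

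Otherwise, let $p\ne p'$ be the vertices of $C$ outside the base that are adjacent to $b$ and $c$ respectively. The rays $bp$ and $cp'$ meet at a point $o\in T_a$, and $C$ lies in the triangle $boc$. Thus $L\le M$, while $L\ge4$ by \eqref{eq:L}.

Suppose that $C$ has a fifth vertex $t$. It lies in the triangle $pop'$. On this triangle the function $z\mapsto[bzc]-[pzp']$ is affine, and it is at least $\pc{bc}=j+1$ at each of $p,o,p'$. Hence $[btc]\ge j+2$. The diagonals $bt$ and $tc$ cut off two convex polygons from $C$. If they contain $m_1$ and $m_2$ points of $P$, then $m_1+m_2=N+3-j$. By Lemma \ref{lem:count},
\[
  |C|\ge(j+2)+(m_1-2)+(m_2-2)=N+1,
\]
a contradiction. So $C$ is a quadrilateral.

Put $s_1=\pc{bp}$, $s_2=\pc{pp'}$ and $s_3=\pc{p'c}$, so that $N=s_1+s_2+s_3-1+j$. Suppose that $j=0$. Since $E\ge s_1+s_2-1$ and $E'\ge s_3$, we have $N\le E+E'$, and so $w(C)\ge\omega$. We may assume that $\xi'\le\xi$. Then $xM=\xi L$ and $\xi\ge x$, and therefore
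\[
  E+E'=L(\xi+\xi'-2\xi\xi')\le\xi L\max\{1,\,2(1-\xi)\}\le\varphi(x)M.
\]
By \eqref{eq:L}, $M\ge2+\omega+1/\omega$. If $N\ge3$, then some $s_i$ is at least $2$, so $\max\{E,E'\}\ge2$ and $M\ge3+\omega+2/\omega>5$. This proves the first two claims in (b).

Suppose now that $j=1$. If $s_1\ge2$, then \eqref{eq:adjacent} gives
\[
  |C|=[bpc]+E'\ge(s_1+2)+(s_2+s_3-1)=N+1,
\]
which is impossible. So $s_1=1$, and likewise $s_3=1$. Now $N=s_2+2$, both $E$ and $E'$ are at least $s_2$, and $\omega=[bpc][bp'c]/L\ge4/M$. Thus $w(C)\ge s_2-2+4/M$, and the last claim follows.
\end{proof}

The next lemma relates different caps. The heights of the caps of a largest triangle were also studied in \cite{FMRWY}, in connection with the approximation of convex bodies by pairs of homothetic triangles.

\begin{lemma}\label{lem:heights}
Let $x,y,z>0$ denote the heights of points $p\in K_a$, $q\in K_b$, $r\in K_c$.
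\begin{enumerate}[(a)]
\item For any such $q$ and $r$ we have $y(1+z)\le1$, $z(1+y)\le1$, and $\varphi(y)+\varphi(z)\le\sqrt5-1$.
\item For any such $p,q,r$, the vertices of $T$ can be relabelled so that $(1+x)(y+z)\le1$. Moreover, $x+y+z<1.36$.
\item If $\lambda_b(p)=\lambda_c(p)$, then
\[
  \min\Big\{(1+x)(y+z),\ x+yz+\tfrac12(1+x)(y+z)\Big\}\le1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In barycentric coordinates,
\[
  q=(y+\alpha,\,-y,\,1-\alpha),\qquad r=(z+\beta,\,1-\beta,\,-z),
\]
where $0\le\alpha\le1-y$ and $0\le\beta\le1-z$. The affine function $D(t)=\det(t,q,r)$ satisfies $|D|\le1$ on $K$, and
\begin{equation}\label{eq:D}
\begin{aligned}
  D(a)&=yz-(1-\alpha)(1-\beta)\le0,\\
  D(b)&=z(1+y)+\beta(1-\alpha),\\
  D(c)&=y(1+z)+\alpha(1-\beta).
\end{aligned}
\end{equation}
This gives the first two inequalities in (a). For the third, assume that $z\le y$. If $y\le\frac12$, the sum is at most $1$. If $z\le\frac12\le y$, then $y\le1/(1+z)\le1-\frac23z$, so the sum is at most $1+\frac43z-2z^2\le\frac{11}9<\sqrt5-1$. If $z\ge\frac12$, the sum is at most $z+1/(1+z)$. This is at most $\sqrt5-1$, because $z(1+z)\le1$.

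For (b), let each of $p,q,r$ slide in $T_a,T_b,T_c$ at constant height. The determinant $D(p)$ is affine in each point, so it is smallest at a position where every point has a coordinate equal to $1$. This minimum is at most $1$. If the three coordinates equal to $1$ belong to three different vertices, the determinant is $1+xy+yz+zx>1$. So two of them belong to the same vertex, say $\lambda_a(q)=\lambda_a(r)=1$. Then $D(a)=0$ and $D(b)=D(c)=y+z$, so the minimum is $(1+x)(y+z)$.

With this labelling, if $x\le\frac45$ then $x+y+z\le x+1/(1+x)\le\frac{61}{45}<1.36$. If $x>\frac45$, then (a) gives $x+y+z\le x+2/x-2<1.3$.

In (c) we have $p=(-x,\frac{1+x}2,\frac{1+x}2)$, and \eqref{eq:D} yields
\[
  1\ge D(p)=x+yz+\tfrac12(1+x)(y+z)+\tfrac12(1-x)(\alpha+\beta)-\alpha\beta.
\]
The right-hand side is affine in each of $\alpha$ and $\beta$. When $\alpha\beta=0$ it is at least the second term of the minimum in (c), and at $(\alpha,\beta)=(1-y,1-z)$ it equals the first.
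\end{proof}

We finish the preliminaries by counting the points of $P$. By Lemma \ref{lem:count}, $T$ contains at most $\lfloor M\rfloor+2$ of them, and a cap contains at most $\lfloor M\rfloor$ others. Hence
\begin{equation}\label{eq:onecap}
  n\le2\lfloor M\rfloor+2\qquad\text{if at most one cap is proper.}
\end{equation}

Suppose instead that at least two caps, say $K_b$ and $K_c$, are proper. Put $s=1$ if $K_a$ is proper, and $s=\pc{bc}$ if it is not. Let $N$, $j$ and $w$ be the sums of $N(C)$, $j(C)$ and $w(C)$ over the proper caps. If $i$ points of $P$ are interior to $T$, then $n=2+s+i+N$, and Lemma \ref{lem:count} applied to $T$ gives $s+j+2i\le\lfloor M\rfloor$. Therefore
\begin{equation}\label{eq:lower}
  N\ge n-2-\tfrac12\big(\lfloor M\rfloor+s-j\big).
\end{equation}
Since $|K|=M+N+w$, Theorem \ref{thm:sas} and Proposition \ref{prop:flat} give
\begin{equation}\label{eq:upper}
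  N+w<1.4184M,\qquad\text{and}\qquad N+w<1.3132M\quad\text{if }s\ge2.
\end{equation}
Finally, if $s\ge2$, then the $n-s-1$ points of $P$ off the line $bc$ satisfy $\lambda_a\ge s/M$. They include three vertices of $K$, so they are not collinear. Lemma \ref{lem:count} and Proposition \ref{prop:flat} now give
\begin{equation}\label{eq:band}
  n\le s+3+\tfrac73(M-s)\qquad\text{if }s\ge2\text{ and }M\le4s.
\end{equation}

\subsection{Proof of Theorem \ref{Thm:Main}}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
Let $n\ge6$ and $k=\lfloor(n-1)/2\rfloor$, and suppose that $M<k$. By \eqref{eq:onecap}, at least two caps are proper. If $n=6$, then $\lfloor M\rfloor=s=1$, and \eqref{eq:lower} gives $N\ge3$, contradicting \eqref{eq:upper}. So $k\ge3$. As $n\ge2k+1$ and $\lfloor M\rfloor\le k-1$, \eqref{eq:lower} becomes
\begin{equation}\label{eq:N}
  N\ge\tfrac12(3k-1-s+j).
\end{equation}
If $s=1$, then \eqref{eq:upper} and \eqref{eq:N} give $w<1-0.0816k<1$, so Lemma \ref{lem:cap} applies to every proper cap. We distinguish three cases.

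\medskip
\noindent\emph{Case 1: $s=1$, and every proper cap is a triangle.}
By \eqref{eq:N}, $N\ge\lceil(3k-2)/2\rceil\ge5k/4$. Two triangular caps would give $N\le(\sqrt5-1)M$ by Lemma \ref{lem:heights}(a), so all three caps are proper. Lemma \ref{lem:heights}(b) then gives $N<1.36k$, which leaves
\[
  (k,N)\in\{(3,4),\ (4,5),\ (6,8)\}.
\]
It also shows that the count $N_1=N(C)$ of one of the caps satisfies
\[
  (k+N_1)(N-N_1)<k^2,\qquad 1\le N_1\le k-1.
\]
There is no solution for $k=3$. For $k=6$ the only solution is $N_1=5$. Another cap then has count at least $2$, and $\frac56(1+\frac26)>1$ contradicts Lemma \ref{lem:heights}(a).

So $k=4$, the three counts are $3,1,1$, and $j=0$ by \eqref{eq:N}. Let $p,q,r$ be the apexes of $K_a,K_b,K_c$, with heights $x,y,z$. By Lemma \ref{lem:cap}(a), we may relabel so that $N(K_c)=\pc{ar}=3$. Then $z>\frac34$ and $x,y>\frac14$. Since $[qar]\ge3$, in the notation of \eqref{eq:D} we have $-D(a)>\frac34$. Hence $\lambda_b(r)=1-\beta>\frac34+yz>\frac{15}{16}$. Using $\lambda_b(p)+\lambda_c(p)=1+x>\frac54$, we get
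\[
  1\ge\frac{[apr]}M=z\lambda_b(p)+\lambda_b(r)\lambda_c(p)>\frac{15}{16}+\frac3{16}\lambda_c(p).
\]
Thus $\lambda_c(p)<\frac13$ and $\lambda_b(p)>\frac{11}{12}$. But $D(b)\ge z(1+y)>\frac{15}{16}$ and $D(c)\ge0$, so
\[
  D(p)\ge-xD(a)+\lambda_b(p)D(b)>\frac3{16}+\frac{11}{12}\cdot\frac{15}{16}>1,
\]
a contradiction.

\medskip
\noindent\emph{Case 2: $s=1$, and some cap is a quadrilateral.}
Relabel so that this cap is $K_a=bpp'c$. By Lemma \ref{lem:cap}(b), $k\ge5$. The inequalities \eqref{eq:upper} and \eqref{eq:N} leave the following possibilities.
\[
\begin{array}{c|ccccc}
k & 5 & 6 & 8 & 10 & 12\\ \hline
N & 7 & 8 & 11 & 14 & 17\\
j & \le1 & 0 & 0 & 0 & 0\\
\text{upper bound for }w & 0.092 & 0.511 & 0.348 & 0.184 & 0.021
\end{array}
\]
A quadrilateral cap with $j(C)=0$ has $w(C)>1/(k-2)$, which is impossible for $k=5$ and $k=12$. This excludes $k=12$. For $k=5$ it shows that $K_a$ is the only quadrilateral cap and that $j(K_a)=1$. Then $N(K_a)=3$ by Lemma \ref{lem:cap}(b), and $p,p'$ have heights greater than $x_0=\frac25$.

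For $k\in\{6,8,10\}$ we have $w<2/(k-3)$, so every quadrilateral cap has $N(C)=2$. The heights of $p$ and $p'$ are at least $(1+\omega)/M$, and hence greater than
\[
  x_0=\frac{k-1}{k(k-2)}.
\]

In all four cases $x_0>1/(k-1)$. By Lemma \ref{lem:heights}(a) the other two caps have heights less than $(k-1)/k$, so each contributes at most $k-2$ to $N$. For $k=8$ and $k=10$, a second quadrilateral cap would therefore give $N\le k+2$, which is false. For $k=6$, \eqref{eq:L} gives $\omega+1/\omega<4$, so a quadrilateral cap has $w(C)\ge\omega>0.26$, and again there is only one. It follows that $K_b$ and $K_c$ are proper triangular caps, whose counts are at most $k-2$ and add up to $N-N(K_a)$.

Next we find a point of the side $pp'$ at which $\lambda_b=\lambda_c$. We have $\omega<1.1$: for even $k$ because $\omega\le w$, and for $k=5$ because $|K_a|<3.1$. Hence $\xi=\omega/(\omega+E')<\frac{11}{21}$. Since $\lambda_b(o)\ge L/M$ and $\lambda_c(o)\le1$,
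\[
  \lambda_b(p)-\lambda_c(p)\ge1-2\xi+\frac{\xi L}M>-\frac1{21}+\frac1{10}>0.
\]
Symmetrically, $\lambda_c(p')>\lambda_b(p')$. So the required point exists, and its height $x$ exceeds $x_0$. If $y,z$ are the heights of $K_b,K_c$, we have the following strict lower bounds.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc|cc}
k & x & y+z & yz & (1+x)(y+z) & x+yz+\frac12(1+x)(y+z)\\ \hline
5 & \frac25 & \frac45 & \frac3{25} & 1.12 & 1.08\\
6 & \frac5{24} & 1 & \frac29 & 1.20 & 1.03\\
8 & \frac7{48} & \frac98 & \frac9{32} & 1.28 & 1.07\\
10 & \frac9{80} & \frac65 & \frac8{25} & 1.33 & 1.10
\end{array}
\]
Every row contradicts Lemma \ref{lem:heights}(c).

\medskip
\noindent\emph{Case 3: $s\ge2$.}
Here exactly $K_b$ and $K_c$ are proper. If $k\le4s-6$, then \eqref{eq:band} gives $n<2k+3+(k-4s)/3\le2k+1$, a contradiction. So $s\le(k+5)/4$. By \eqref{eq:N} and \eqref{eq:upper},
\begin{equation}\label{eq:case3}
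  \frac{11k-9}8+\frac j2\le N<1.3132k-w.
\end{equation}
As $k\ge3$, this forces $w+j/2<1$. So $j\le1$, and Lemma \ref{lem:cap} applies to both caps.

Suppose first that some cap $C$ is a quadrilateral with $j(C)=1$. Then $k\ge5$, and \eqref{eq:case3} gives $k\le10$. In this range its only integer solution is $(k,N)=(7,9)$, with $w<0.2$. By Lemma \ref{lem:cap}(b), $N(C)=3$. The height of $C$ exceeds $\frac27$, so the other cap has height $y<\frac79$, and its count is at most $\varphi(y)M<6$. Thus $N\le8$, a contradiction.

Therefore a cap of height $y$ has count at most $\varphi(y)M$, and Lemma \ref{lem:heights}(a) gives $N<(\sqrt5-1)k$. Together with \eqref{eq:case3}, this implies $k\le8$, and then
\[
  (k,N)\in\{(3,3),\ (5,6)\}.
\]
In both cases $s=2$, and $j=0$ by \eqref{eq:N}.

If $k=3$, both caps are triangles, and their counts are $2$ and $1$. If $k=5$, a quadrilateral cap would have count $2$ and height greater than $\frac4{15}$. The other cap would then have height less than $\frac45$ and count at most $3$, which is too few. So both caps are triangles. Their counts are less than $5$, and they are not $4$ and $2$, because $\frac45(1+\frac25)>1$. Hence both counts are $3$.

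Consider a cap with count $m=(k+1)/2$, say $K_c$, and let $r$ be its apex. By Lemma \ref{lem:cap}(a), one of $\pc{ar}$ and $\pc{br}$ equals $m$. If $\pc{br}=m$, then \eqref{eq:adjacent} and $\pc{bc}=2$ give $[rbc]\ge(1+\sqrt{m-1})^2>k$. So $\pc{ar}=m$.

Let $q$ be the apex of $K_b$. If $k=5$, the same argument gives $\pc{aq}=3$, and $[qar]\ge8$ by \eqref{eq:adjacent}, a contradiction. If $k=3$, we use the notation of \eqref{eq:D}. We have $z>\frac23$, and $y+\alpha=\lambda_a(q)\ge s/M>\frac23$. Therefore
\[
  \frac23<\frac{[qar]}M=(1-\alpha)(1-\beta)-yz<\Big(y+\frac13\Big)-\frac23y\le\frac23.
\]
This final contradiction shows that $M\ge k$. The set $P_n$ gives the matching upper bound.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:Unique}}

\begin{proof}[Proof of Theorem \ref{Thm:Unique}]
By Theorem \ref{Thm:Main} and the fact that $f(4)=1$, the number $M$ is an integer and $n=2M+2$. Suppose first that at least two caps are proper. Then $N\ge2$, and \eqref{eq:lower} reads $N\ge(3M-s+j)/2$.

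If $s=1$, comparison with \eqref{eq:upper} leaves $(M,N)=(3,4)$ with $w<0.26$, and $(M,N)=(5,7)$ with $w<0.1$. In both cases $j=0$, and by Lemma \ref{lem:cap} every proper cap is a triangle. By Lemma \ref{lem:heights}(a) all three caps are proper. Now Lemma \ref{lem:heights}(b) excludes $(5,7)$ because $\frac75>1.36$. It excludes $(3,4)$ because $(3+N_1)(4-N_1)>9$ for $N_1\in\{1,2\}$.

If $s\ge2$, then $M\ge4s-3\ge5$. Indeed, this follows from \eqref{eq:band} when $M\le4s$, and is trivial otherwise. Hence $N\ge(11M-3)/8+j/2$, and \eqref{eq:upper} gives $j=0$ and $w<1$. Lemmas \ref{lem:cap} and \ref{lem:heights}(a) then give $N\le(\sqrt5-1)M<(11M-3)/8$, a contradiction.

So at most one cap is proper, and equality holds in \eqref{eq:onecap}. This means that $T$ contains exactly $M+2$ points of $P$, and that one cap, say $K_a$, contains $M$ further points. Consequently $j(K_a)=0$ and $|K_a|=M$. Thus $K_a=T_a$, and $K$ is a parallelogram.

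Each of $T$ and $T_a$ has area $M$ and contains $M+2$ points of $P$, none of them in the relative interior of $bc$. By Lemma \ref{lem:count}, none of them is interior to $T$ or $T_a$ either. By \eqref{eq:adjacent}, in each of these triangles the two sides other than $bc$ are cut into $M$ pieces and $1$ piece. If $M=1$ we are done. If $M\ge2$, the two sides of $K$ with $M$ pieces are not adjacent, again by \eqref{eq:adjacent}. So $P$ consists of $M+1$ points on each of two opposite sides of $K$.

The pieces of such a side form, with a point of the opposite side, $M$ triangles of area at least $1$ and of total area $M$. Hence the pieces have equal length, and $P$ is an affine image of $P_n$.
\end{proof}

\section{An area bound by slicing}\label{sec:slicing}

In this section we prove a more precise form of Proposition \ref{prop:flat}. As in Sas's proof of Theorem \ref{thm:sas}, we integrate the bound on triangle areas along a one-parameter family of inscribed triangles. Here every triangle in the family has a vertex at $b$ or at $c$.

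\begin{theorem}\label{Thm:Slicing}
Let $K$ be a planar convex body, and let $abc$ be a triangle of largest area $M$ in $K$. Suppose that $\lambda_a\ge0$ on $K$. Then for $0\le\rho\le1$,
\[
  |K\cap\{\lambda_a\ge\rho\}|\le F(\rho)M,\qquad
  F(\rho)=2+\pi+2\rho-4\arctan\rho-2\sqrt{2+2\rho^2}.
\]
\end{theorem}

\begin{proof}
After an affine map we have $b=(0,0)$, $c=(1,0)$ and $a=(0,1)$. Then $M=\frac12$, and $\lambda_a$ is the second coordinate, which takes values in $[0,1]$ on $K$. Write the slice of $K$ at height $y$ as $[\ell(y),r(y)]\times\{y\}$, and its length as $1+u(y)$.

Let $0\le y\le y'\le1$. The triangles with vertices $b$, $(r(y),y)$, $(\ell(y'),y')$ and with vertices $c$, $(r(y'),y')$, $(\ell(y),y)$ have area at most $\frac12$. Hence
\[
  r(y)y'-\ell(y')y\le1,\qquad (r(y')-1)y-(\ell(y)-1)y'\le1.
\]
Adding these inequalities gives
\begin{equation}\label{eq:twoslices}
  u(y)y'+u(y')y\le2(1-y').
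\end{equation}

Now put $y_0=\sqrt{(1+\rho^2)/2}$, and pair $y\in[\rho,y_0]$ with $y'=\sqrt{1+\rho^2-y^2}\in[y_0,1]$. Since $dy'/dy=-y/y'$, we obtain from \eqref{eq:twoslices} that
\begin{align*}
  \int_\rho^1u(y)\,dy
  &=\int_\rho^{y_0}\Big(u(y)+u(y')\frac y{y'}\Big)dy
  \le2\int_\rho^{y_0}\Big(\frac1{\sqrt{1+\rho^2-y^2}}-1\Big)dy\\
  &=2\Big(\frac\pi4-\arctan\rho-y_0+\rho\Big).
\end{align*}
Therefore $|K\cap\{\lambda_a\ge\rho\}|=1-\rho+\int_\rho^1u\le\frac12F(\rho)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flat}]
The first claim holds because $F(0)=2+\pi-2\sqrt2<2.3132$. For the second, let $G(\rho)=F(\rho)-\frac73(1-\rho)$. With $t=\rho/\sqrt{1+\rho^2}$, which is increasing in $\rho$, we have
\[
  G'(\rho)=4t^2-2\sqrt2\,t+\tfrac13.
\]
This is a convex function of $t$, and it is negative at $\rho=\frac14$. So on $[\frac14,1]$ it changes sign at most once, from negative to positive, and $G$ is largest at an endpoint. Finally, $G(1)=0$, and $G(\frac14)<0$ because $F(\frac14)=1.746\ldots<\frac74$.
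\end{proof}

\end{document}
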